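\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[partial type I bounds away from the axis]{On partial type I bounds away from the axis for the axially symmetric Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $v=v_re_r+v_\theta e_\theta+v_3e_3$ be an axially symmetric Leray-Hopf solution of the Navier-Stokes equations which is smooth before time $T$. Q.~S.~Zhang showed that the partial type I bound $v_r\ge -K/\sqrt{T-t}$, imposed in the whole space, rules out blow up at $T$. We prove that this bound, and even the weaker one $v_r\ge -K/\sqrt{T-t}-m/r$ with $m<2$, is needed only in the thin shell
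\[
\delta\sqrt{T-t}\le r\le 7\sqrt{(T-t)\ln\ln\tfrac1{T-t}},\qquad \delta=\delta(K,m)>0 .
\]
Nothing is assumed in the parabolic neighborhood $r<\delta\sqrt{T-t}$ of the axis, and $rv_\theta$ need not be bounded initially. It suffices that the bound holds during one time interval which ends before $T$, and $K$ may be as large as $\gamma\sqrt{\ln\ln(1/(T-t))}$ with $\gamma<1$. The thresholds $m=2$ and $\gamma=1$ cannot be raised for the linear swirl equation on which the proof rests.
\end{abstract}

\maketitle

\section{Statement of result}

This paper gives a regularity criterion for the Navier-Stokes equations
\begin{equation}\label{nse}
\p_tv+(v\cdot\nabla)v+\nabla P=\Delta v,\qquad \operatorname{div}v=0\quad\text{in }\R^3\times(0,\infty),\qquad v(\cdot,0)=v_0,
\end{equation}
in the axially symmetric case (ASNS). Thus $v=v_re_r+v_\theta e_\theta+v_3e_3$, where $r=\sqrt{x_1^2+x_2^2}$,
\[
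e_r=(x_1/r,x_2/r,0),\qquad e_\theta=(-x_2/r,x_1/r,0),\qquad e_3=(0,0,1),
\]
and the three components depend only on $r,x_3,t$. The field $b=v_re_r+v_3e_3$ is divergence free. When $v_\theta=0$, global regularity is classical \cite{La,UY}. With swirl it is an open problem.

Much of what is known comes from the equation for $\Gamma=rv_\theta$,
\begin{equation}\label{eqgam}
\cL\Gamma=0,\qquad \cL\equiv\p_t+b\cdot\nabla+\frac2r\p_r-\Delta,\qquad \Gamma|_{r=0}=0 .
\end{equation}
Chen, Strain, Tsai and Yau \cite{CSTY1,CSTY2} and Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} used it to exclude blow up under the type I conditions $|v|\le C/r$ and $|v|\le C/\sqrt{T-t}$. Slightly supercritical two sided conditions were treated later in \cite{Px,Se,CTZ}.

A second tool is the system for $J=\omega_r/r$ and $\Omega=\omega_\theta/r$, where $\omega=\nabla\times v$. With $U=v_r/r$ it reads
\begin{equation}\label{eqjo}
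\begin{cases}
\p_tJ+b\cdot\nabla J-\Delta J-\frac2r\p_rJ=(\omega_r\p_r+\omega_3\p_3)U,\\[2pt]
\p_t\Omega+b\cdot\nabla\Omega-\Delta\Omega-\frac2r\p_r\Omega=-\frac{2v_\theta}{r}J .
\end{cases}
\end{equation}
From it Chen, Fang and Zhang \cite{CFZ} deduced that $|\Gamma|\le Cr^\alpha$, $\alpha>0$, implies regularity. The power was replaced by $|\ln r|^{-k}$, with $k=2$ by Lei and Zhang \cite{LZ}, $k=3/2$ by Wei \cite{Wei}, $k=5/4$ by Palasek \cite{Pal}, and recently any $k>1/4$ by Li, Liu and Zhang \cite{LLZ}. A version with radial averages of $\Gamma$ is in \cite{YZ}.

The results closest to ours restrict only the inward radial velocity. Pan \cite{Px2} proved regularity if $v_r\ge-1/r$, and Z.~Zhang \cite{Zz} if $v_r\ge-m/r$ with $m<2$. Q.~S.~Zhang \cite{Z} proved it under the \emph{partial type I} condition
\begin{equation}\label{pt1}
v_r\ge-\frac{K}{\sqrt{T-t}}\quad\text{in }\R^3\times[0,T),
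\end{equation}
with $K$ arbitrary, for $v_0\in L^2\cap L^\infty\cap C^3$ such that $rv_\theta(\cdot,0)$ is bounded.

All these hypotheses reach down to the axis, where a singularity would have to form, and they are imposed up to the time $T$. We show that for the partial type I condition neither is necessary. Throughout we assume:
\begin{itemize}
\item[(A)] $v$ is an axially symmetric Leray-Hopf solution of \eqref{nse} with $v_0\in L^2(\R^3)\cap L^\infty(\R^3)$, and $v$ is bounded on $\R^3\times[0,T']$ for every $T'<T$.
\end{itemize}
In other words, $T<\infty$ is not later than the first blow up time. For $0<m<2$ and $K\ge1$ put
\begin{equation}\label{delta}
\delta=\delta(K,m)=c_m\big(K^4e^{K^2}\big)^{-1/(2-m)},
\end{equation}
where $c_m\in(0,1/2)$ is a constant, depending only on $m$, which is fixed in the proof.

\begin{theorem}\label{thmain}
Assume {\rm(A)}, and let $0<m<2$ and $K\ge1$. Suppose that, for all $t<T$ close enough to $T$, the inequality
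\begin{equation}\label{hyp}
v_r(x,t)\ge-\frac{K}{\sqrt{T-t}}-\frac mr
\end{equation}
holds in the shell
\[
\delta\sqrt{T-t}\le r\le7\sqrt{(T-t)\ln\ln\tfrac1{T-t}} .
\]
Then $v$ is bounded in $\R^3\times[0,T]$ and smooth in $\R^3\times(0,T]$.
\end{theorem}

Inside and outside the shell the inflow may be arbitrarily large, and the ratio of the two radii grows only like $\sqrt{\ln\ln(1/(T-t))}$. The theorem contains the main result of \cite{Z}, without the assumption on $rv_\theta(\cdot,0)$. Indeed, \eqref{pt1} implies the same inequality with $T$ replaced by any earlier time, so the theorem can be applied at a supposed first blow up time. In the same way it contains the conditions of \cite{Px2,Zz}.

Theorem \ref{thmain} follows from a stronger statement. It involves a single region, at positive distance from the axis and from the time $T$, and it allows $K$ to be large with the region.

\begin{theorem}\label{thwin}
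Assume {\rm(A)}, and let $0<m<2$ and $0<\gamma<1$. There is a number $S_*$, depending only on $m,\gamma,T,\|v_0\|_2$ and $\|v_0\|_\infty$, with the following property. Suppose that, for one $S\ge S_*$ and one $K\in[1,\gamma\sqrt{\ln S}\,]$, inequality \eqref{hyp} holds in the region
\begin{equation}\label{region}
e^{-8S}\le T-t\le e^{-S},\qquad \delta\sqrt{T-t}\le r\le7\sqrt{(T-t)\ln S}.
\end{equation}
Then $v$ is bounded in $\R^3\times[0,T]$ and smooth in $\R^3\times(0,T]$.
\end{theorem}

This says where, when and how fast the fluid must move inward before a singularity.

\begin{corollary}\label{cor}
Assume {\rm(A)} and suppose that $v$ blows up at time $T$. Let $0<\gamma<1$. Then for every sufficiently small $\tau_0>0$ there is a point $(x,t)$ at which, with $\tau=T-t$,
\[
\tau_0^8\le\tau\le\tau_0,\qquad \sqrt{\frac{\tau}{|\ln\tau|}}\le r\le7\sqrt{\tau\ln|\ln\tau|},\qquad v_r(x,t)<-\gamma\sqrt{\frac{\ln|\ln\tau|}{\tau}} .
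\]
\end{corollary}

We now describe the proof. In \cite{Z}, $\Gamma$ is compared with an increasing function of $r$ which solves a one dimensional equation. Comparison alone cannot work here. If $v_r$ is unrestricted near the axis, an increasing supersolution has to be constant in $r$ there. It then does not feel the condition $\Gamma|_{r=0}=0$, and its minimum cannot decrease in time.

We keep the one dimensional barrier, flatten it for $r\le\delta\sqrt{T-t}$, and use it as a weight in an $L^p$ estimate with large $p$. As $\operatorname{div}b=0$, the velocity appears in this estimate only through the gradient of the weight, which vanishes near the axis. The flattening creates a large positive potential. However, this potential lives in a thin tube, and the dissipation absorbs it when $m<2$. The outcome is that the $p$-th power of the $L^p$ norm decays like $(T-t)^4$. This beats the factor $(T-t)^{-3/2}$ which is lost in passing to the maximum norm by Nash's method \cite{Na}. So incompressibility and finite energy replace the missing hypothesis.

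In this way $\Gamma$ becomes small only in a shrinking tube, and only for a limited time. The criteria on $\Gamma$ quoted above therefore do not apply as they stand. We repeat the energy argument of \cite{CFZ,LZ,Wei} with a moving radius, and find that $\|J\|_2+\|\Omega\|_2$ grows too slowly to blow up by time $T$. Lemmas \ref{lehardy} and \ref{leenergy} are adaptations of \cite[Lemmas 2.2 and 2.3]{Wei}; see also \cite{Pal}.

We do not know whether Theorem \ref{thmain} holds with $\delta$ independent of $K$. That statement would imply regularity under $v_r\ge-m/r$ for every $m$, and we have not been able to prove it. Proposition \ref{prex} shows that it does not follow from the linear equation \eqref{eqgam}, for which both $m>2$ and $\gamma>1$ fail. The threshold $\gamma=1$ is the one in Petrovsky's test \cite{Pe} for the heat equation. It lies between \eqref{pt1} and the example in \cite{Z}, which has a full logarithmic factor.

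\section{Proof of the theorems}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$. The letter $C$ denotes absolute constants, and $C_m$ constants depending only on $m$. Under (A) it is standard that $v\in C^1((0,T);H^k)$ for every $k$, and that the same is true of $J,\Omega$ and $U$; see \cite{LW,Wei}. We use the variables
\[
\tau=T-t,\qquad s=\ln\frac1\tau,\qquad y=\frac r{\sqrt\tau},
\]
so that $d/ds=\tau\,d/dt$. For a function $F=F(y,s)$ one computes
\begin{equation}\label{LF}
\tau\cL F=F_s+\Big(\frac y2+\sqrt\tau\,v_r+\frac1y\Big)F_y-F_{yy}.
\end{equation}
Hence, at each point where $F_y=0$, and at each point where $F_y\ge0$ and \eqref{hyp} holds,
\begin{equation}\label{LF2}
\tau\cL F\ge F_s+\beta F_y-F_{yy},\qquad \beta(y)\equiv\frac y2-K+\frac{1-m}y .
\end{equation}

We begin with four lemmas. The first one collects a priori bounds, and removes the need to assume that $\Gamma$ is bounded initially.

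\begin{lemma}\label{leapr}
There is $M\ge1$, depending only on $T,\|v_0\|_2$ and $\|v_0\|_\infty$, such that
\[
\sup_{t<T}\|v(t)\|_2\le M,\qquad \int_0^T\|\nabla^2v\|_2^{2/3}\,dt\le M,\qquad |\Gamma|\le M\max\{1,r\}\ \text{ for }0<t<T .
\]
\end{lemma}

\begin{proof}
The first bound is the energy inequality. The second is due to Foias, Guillop\'e and Temam \cite{FGT}, and we recall the argument. The function $X=\|\nabla v\|_2^2$ satisfies $X'+\|\nabla^2v\|_2^2\le CX^3$. Dividing by $(1+X)^2$ and integrating gives
\[
\int_0^T\frac{\|\nabla^2v\|_2^2}{(1+X)^2}\,dt\le1+C\|v_0\|_2^2 .
\]
By Young's inequality, $\|\nabla^2v\|_2^{2/3}\le(1+X)^{-2}\|\nabla^2v\|_2^2+1+X$, and the second bound follows. Moreover
\[
\|v\|_\infty\le CX^{1/4}\|\nabla^2v\|_2^{1/2}\le C\big(X+\|\nabla^2v\|_2^{2/3}\big),
\]
so $\int_0^T\|v\|_\infty dt$ is bounded in terms of $T$ and $\|v_0\|_2$.

The function $Z=r+\int_0^t\|v\|_\infty dt'$ satisfies $\cL Z=\|v\|_\infty+v_r+1/r\ge0$. Let $0<\epsilon<T'<T$. On $[\epsilon,T']$ the drift $b$ is bounded, $\Gamma$ and $Z$ grow at most linearly, and $\Gamma$ vanishes on the axis. The maximum principle gives $|\Gamma|\le\|v(\epsilon)\|_\infty Z$ there. The integral form of \eqref{nse} shows that $\|v(\epsilon)\|_\infty\le\|v_0\|_\infty+O(\sqrt\epsilon)$. Letting $\epsilon\to0$ proves the third bound.
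\end{proof}

The next inequality will be used for both \eqref{eqgam} and \eqref{eqjo}.

\begin{lemma}\label{lehardy}
Let $\rho>0$, $V=V(r)\ge0$, and let $f\in H^1(\R^3)$ be axially symmetric. Then
\[
\int_{r<\rho}Vf^2\,dx\le C\Big(\int_0^\rho V(r)\,r\ln\frac{e\rho}r\,dr\Big)\big(\|\nabla f\|_2^2+\rho^{-2}\|f\|_2^2\big).
\]
\end{lemma}

\begin{proof}
Fix $x_3$ and choose $r'\in(\rho/2,\rho)$ with $f(r')^2\le C\rho^{-2}\int_0^\rho f^2r\,dr$. For $0<r''<\rho$, the Cauchy-Schwarz inequality gives
\[
|f(r'')-f(r')|^2\le\Big|\ln\frac{r'}{r''}\Big|\int_0^\rho|\p_rf|^2r\,dr\le\ln\frac{e\rho}{r''}\int_0^\rho|\p_rf|^2r\,dr .
\]
Hence $f(r'')^2\le C\ln(e\rho/r'')\int_0^\rho(|\p_rf|^2+\rho^{-2}f^2)r\,dr$. Multiply by $V(r'')r''$ and integrate in $r''$ and $x_3$.
\end{proof}

The third lemma provides the derivative of the one dimensional barrier.

\begin{lemma}\label{lephi}
Let $0<m<2$ and $K\ge1$. The positive function
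\[
\phi(y)=y^{1-m}e^{(y-2K)^2/4}\int_y^\infty\eta^{m-1}e^{-(\eta-2K)^2/4}\,d\eta,\qquad y>0,
\]
solves $\beta\phi-\phi'=1$. There is a number $H=C_mK^2e^{K^2}\ge1$ such that
\[
\phi(y)\le Hy^{1-m}\quad\text{for }0<y\le1,\qquad \phi(y)\le H\quad\text{for }y\ge1 .
\]
\end{lemma}

\begin{proof}
The equation follows by differentiation. The integral is at most
\[
\frac1m+\int_1^\infty\eta\,e^{-(\eta-2K)^2/4}d\eta\le C_mK .
\]
So $\phi\le C_mKe^{K^2}y^{1-m}$ for $y\le2K$, and $y^{1-m}\le2K$ if $1\le y\le2K$. For $\eta\ge y\ge2K$ we have $(\eta-2K)^2-(y-2K)^2\ge(\eta-y)^2$ and $(\eta/y)^{m-1}\le1+\eta-y$. Thus $\phi(y)\le\int_0^\infty(1+u)e^{-u^2/4}du\le C$ for $y\ge2K$.
\end{proof}

The last lemma concerns the system \eqref{eqjo}. Put
\[
E(t)=\|J\|_2^2+\|\Omega\|_2^2,\qquad D(t)=\|\nabla J\|_2^2+\|\nabla\Omega\|_2^2,\qquad a(r,t)=\sup_{x_3}|v_\theta(r,x_3,t)| .
\]
We shall use the known inequalities (see \cite{HLL} and \cite[Lemma 2.1]{Wei})
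\begin{equation}\label{ell}
\|\nabla U\|_2\le\|\Omega\|_2,\qquad \|\nabla^2U\|_2\le\|\p_3\Omega\|_2 .
\end{equation}
Also $r^{-1}\p_\theta\omega=Je_\theta-\Omega e_r$, so that
\begin{equation}\label{EH2}
E\le\|\nabla\omega\|_2^2\le C\|\nabla^2v\|_2^2 .
\end{equation}

\begin{lemma}\label{leenergy}
Let $0<t<T$.

(a). $\int_0^\infty a(r,t)^2\,dr\le ME(t)^{1/2}$.

(b). There is an absolute constant $c_0>0$ with the following property. If $0<\rho\le1$ and
\begin{equation}\label{mu}
\mu\equiv\int_0^\rho a(r,t)\ln\frac er\,dr\le\frac{c_0}M,
\end{equation}
then $E'(t)+D(t)\le CM^2\rho^{-2}E(t)$.
\end{lemma}

\begin{proof}
Since $\p_3v_\theta=-rJ$, we have $a^2\le2r\int|v_\theta||J|\,dx_3$. Integration in $r$ gives $\int a^2dr\le\pi^{-1}\|v_\theta\|_2\|J\|_2$, which proves (a).

For (b), multiply the equations \eqref{eqjo} by $J$ and $\Omega$, and integrate. The terms with $b$ vanish. The terms with $\frac2r\p_r$ give integrals over the axis which have a favorable sign. As $\omega_re_r+\omega_3e_3=\nabla\times(v_\theta e_\theta)$,
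\[
\int J(\omega_r\p_r+\omega_3\p_3)U\,dx=\int v_\theta e_\theta\cdot(\nabla J\times\nabla U)\,dx\le\frac14D+\int v_\theta^2|\nabla U|^2dx .
\]
Therefore
\begin{equation}\label{en1}
\frac12E'+\frac34D\le\int\frac{|v_\theta|}r(J^2+\Omega^2)\,dx+\int v_\theta^2|\nabla U|^2dx .
\end{equation}
For $r\ge\rho$, Lemma \ref{leapr} gives $|v_\theta|\le M/\rho$. By \eqref{ell}, this region contributes at most $2M^2\rho^{-2}E$ to the right side. For $r<\rho$ we have $|v_\theta|/r\le a/r$ and $v_\theta^2\le Ma/r$. We apply Lemma \ref{lehardy} with $V=a/r$ and $f=J,\Omega,\p_rU,\p_3U$. By \eqref{ell} and $\rho\le1$, this region contributes at most $CM\mu(D+\rho^{-2}E)$. It remains to choose $c_0$ so that $Cc_0\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thwin}]
Put $Y=7\sqrt{\ln S}$. Then \eqref{region} is the set $S\le s\le8S$, $\delta\le y\le Y$. The phrase ``for large $S$'' means for $S$ above a threshold depending only on $m,\gamma,T$ and $M$. For large $S$ we have
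\begin{equation}\label{largeS}
e^{-S}<T,\qquad Ye^{-S/2}\le1,\qquad Y-2K-2\ge5\sqrt{\ln S}.
\end{equation}
In particular $r\le1$ and $|\Gamma|\le M$ when $y\le Y$ and $s\ge S$. In Steps 1--3 the time is restricted to $S\le s\le8S$.

\medskip
\emph{Step 1. We remove the influence of the region outside the shell.}

Let $\xi=(y-2K-2)_+$ and $F=e^{\xi^2/8}$. This is a $C^{1,1}$ function of $y$. Where $\xi>0$ we have $\beta\ge y/2-K-1=\xi/2$, and so
\[
\beta F'-F''\ge\Big(\frac{\xi^2}{16}-\frac14\Big)e^{\xi^2/8}\ge-\frac14e^{1/2}>-1 .
\]
Where $\xi=0$, the function $F$ is constant. By \eqref{LF2}, the function
\[
\Lambda_0=2MS^{-25/8}(s+F)
\]
satisfies $\cL\Lambda_0\ge0$ almost everywhere in $0<y<Y$. By \eqref{largeS}, $\Lambda_0\ge2M$ at $y=Y$.

Fix a sign $\sigma=\pm1$ and define
\[
G=(\sigma\Gamma-\Lambda_0)_+\quad\text{for }y<Y,\qquad G=0\quad\text{for }y\ge Y .
\]
The function $\Lambda_0$ has a positive lower bound. In our compact time interval, $\Gamma$ tends to zero uniformly as $r\to0$, and also as $|x_3|\to\infty$ with $r\le1$. Hence $G$ is Lipschitz, and its support is a compact subset of $\{0<y<Y\}$. Furthermore $\cL G\le0$ almost everywhere in $\{G>0\}$.

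The field $b+2e_r/r$ is divergence free away from the axis. Testing with $qG^{q-1}$, we therefore obtain
\begin{equation}\label{Gq}
\frac d{dt}\int G^qdx+3\int|\nabla G^{q/2}|^2dx\le0,\qquad q\ge4 .
\end{equation}
Since $G\le|\Gamma|\one_{\{r\le1\}}\le\min\{M,|v|\}$, we also have
\begin{equation}\label{Gp0}
\int G^qdx\le M^q,\qquad q\ge2 .
\end{equation}

\medskip
\emph{Step 2. We show that a weighted $L^p$ norm of $G$ decays.}

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. With $\phi$ and $H$ from Lemma \ref{lephi}, and a number $N=N(m)\ge4$ to be chosen, set
\[
p=NHY,\qquad \Lambda(y)=1+\frac{12}p\int_0^y\chi(\eta/\delta)\,\phi(\eta)\,d\eta .
\]
By Lemma \ref{lephi}, $\Lambda(Y)\le1+\frac{12}{NY}\big(\frac1{2-m}+Y\big)$. So if $N$ is large, then on $[0,Y]$
\begin{equation}\label{Lam}
1\le\Lambda\le2,\qquad 4\Lambda'^2\le CN^{-2}\big(1+y^{2-2m}\one_{\{y\le1\}}\big).
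\end{equation}
The derivative $\Lambda'$ is nonnegative and vanishes for $y\le\delta$. Hence \eqref{LF2} applies to $\Lambda$ in the whole region $0<y<Y$, although nothing is known about $v_r$ for $y<\delta$. It gives
\[
p\,\tau\cL\Lambda\ge12\chi(y/\delta)-12\delta^{-1}\chi'(y/\delta)\phi(y).
\]
Since $\phi\le2H\delta^{1-m}$ on $[\delta,2\delta]$ and $H\delta^{-m}\ge1$, we conclude that
\begin{equation}\label{pot}
-p\,\tau\frac{\cL\Lambda}\Lambda\le-6+CH\delta^{-m}\one_{\{y\le2\delta\}},\qquad 0<y<Y .
\end{equation}

Let $h=G/\Lambda$ and $f=h^{p/2}$. Almost everywhere in $\{h>0\}$,
\[
\cL h\le-\frac{\cL\Lambda}\Lambda h+2\nabla h\cdot\frac{\nabla\Lambda}\Lambda .
\]
We multiply by $ph^{p-1}$ and integrate. As in \eqref{Gq} the transport terms vanish, and
\[
\frac d{dt}\|f\|_2^2+3\|\nabla f\|_2^2\le-p\int\frac{\cL\Lambda}\Lambda f^2dx+4\int f\,\nabla f\cdot\frac{\nabla\Lambda}\Lambda\,dx .
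\]
The last term is at most $\|\nabla f\|_2^2+4\tau^{-1}\int\Lambda'^2f^2dx$. Multiplying by $\tau$ and using \eqref{Lam} and \eqref{pot}, we get
\begin{equation}\label{key}
\frac d{ds}\|f\|_2^2+2\tau\|\nabla f\|_2^2\le(-6+CN^{-2})\|f\|_2^2+\int V(y)f^2dx,
\end{equation}
where
\[
V(y)=CH\delta^{-m}\one_{\{y\le2\delta\}}+CN^{-2}y^{2-2m}\one_{\{y\le1\}} .
\]
Lemma \ref{lehardy} with $\rho=\sqrt\tau$ yields
\[
\int V(y)f^2dx\le C\nu\big(\tau\|\nabla f\|_2^2+\|f\|_2^2\big),\qquad \nu=\int_0^1V(y)\,y\ln\frac ey\,dy .
\]
Because $m<2$, and by the definitions of $H$ and $\delta$,
\[
\nu\le CH\delta^{2-m}\ln\frac1\delta+C_mN^{-2}\le C_m\,c_m^{2-m}\ln\frac e{c_m}+C_mN^{-2}.
\]
Here $C_m$ does not depend on $c_m$, $N$ or $K$. We now fix $N$ large and $c_m$ small, both depending only on $m$, so that $C\nu\le1$ and $CN^{-2}\le1$. Then \eqref{key} becomes
\[
\frac d{ds}\|f\|_2^2\le-4\|f\|_2^2 .
\]
Together with \eqref{Gp0} and $1\le\Lambda\le2$, this proves
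\begin{equation}\label{decay}
\int G^pdx\le(2M)^pe^{-4(s-S)},\qquad S\le s\le8S .
\end{equation}

\medskip
\emph{Step 3. We deduce that $\Gamma$ is small near the axis.}

Let $q\ge p$ and $g=G^q$. By \eqref{Gq}, $\|g\|_1$ is nonincreasing and $\frac d{dt}\|g\|_2^2+3\|\nabla g\|_2^2\le0$. Nash's inequality $\|g\|_2^{10/3}\le C\|\nabla g\|_2^2\|g\|_1^{4/3}$ then implies $\|g(t+\ell)\|_2\le C\ell^{-3/4}\|g(t)\|_1$. That is,
\[
\|G(t+\ell)\|_{2q}\le(C\ell^{-3/4})^{1/q}\|G(t)\|_q .
\]
We use this successively with $q=2^jp$ and time steps $2^{-j-1}\ell$, $j=0,1,\dots$. Since all the norms $\|G\|_q$ are nonincreasing, the result is
\[
\|G(t+\ell)\|_\infty^p\le C\ell^{-3/2}\|G(t)\|_p^p ,
\]
with $C$ independent of $p$ and $b$.

Let $2S\le s\le8S$. The passage from $s-1$ to $s$ takes the time $\ell=(e-1)e^{-s}$. By \eqref{decay}, at the time corresponding to $s$,
\[
\|G\|_\infty^p\le C(2M)^pe^{3s/2-4(s-S)}\le C(2M)^pe^{-S} .
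\]
Now $K\le\gamma\sqrt{\ln S}$ gives $p\le C_mS^{\gamma^2}(\ln S)^{3/2}$. Since $\gamma<1$, for large $S$ we obtain
\[
\|G\|_\infty\le CMe^{-S/p}\le CMS^{-3}.
\]
If $y\le\sqrt{\ln S}$, then $F\le S^{1/8}$, and so $\Lambda_0\le18MS^{-17/8}$. The sign $\sigma$ was arbitrary. Consequently
\begin{equation}\label{small}
|\Gamma|\le CMS^{-17/8}\qquad\text{for}\quad r\le\sqrt{\tau\ln S},\quad 2S\le s\le8S .
\end{equation}

\medskip
\emph{Step 4. We bound $E$ up to time $T$.}

The time interval $2S\le s\le2S+1$ has length at least $e^{-2S}/2$. By Lemma \ref{leapr} and \eqref{EH2}, it contains a time $t_1$ such that
\begin{equation}\label{Et1}
E(t_1)\le CM^3e^{6S}.
\end{equation}
For large $S$ this is less than $e^{7S}$. Let $[t_1,t_2)$ be the maximal subinterval of $[t_1,T)$ on which $E<e^{7S}$. Put $\rho_0=e^{-4S}$ and
\[
\rho(t)=\sqrt{\tau\ln S}\quad\text{if }s\le8S,\qquad \rho(t)=\rho_0\quad\text{if }s>8S .
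\]
Then $\rho_0\le\rho(t)\le1$ on $[t_1,T)$, and
\begin{equation}\label{rhoint}
\int_{t_1}^T\rho(t)^{-2}dt\le\frac{6S}{\ln S}+1 .
\end{equation}

Let us verify \eqref{mu} for $t\in[t_1,t_2)$ and $\rho=\rho(t)$. By Lemma \ref{leenergy} (a),
\[
\int_0^{\rho_0}a\ln\frac er\,dr\le M^{1/2}e^{7S/4}\Big(\int_0^{\rho_0}\ln^2\frac er\,dr\Big)^{1/2}\le CM^{1/2}Se^{-S/4}.
\]
The remaining part of the integral is present only when $s\le8S$. In that case \eqref{small} gives
\[
\int_{\rho_0}^{\rho(t)}a\ln\frac er\,dr\le CMS^{-17/8}\int_{\rho_0}^1\ln\frac er\,\frac{dr}r\le CMS^{-1/8}.
\]
Thus \eqref{mu} holds for large $S$. Lemma \ref{leenergy} (b), \eqref{Et1} and \eqref{rhoint} now show that, on $[t_1,t_2)$,
\[
E(t)\le CM^3e^{6S}\exp\Big(CM^2\Big(\frac{6S}{\ln S}+1\Big)\Big)\le\frac12e^{7S},
\]
once more for large $S$. Since $E$ is continuous, $t_2=T$. Integrating the inequality of Lemma \ref{leenergy} (b), we arrive at
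\begin{equation}\label{Ebound}
\sup_{t_1\le t<T}E(t)+\int_{t_1}^TD\,dt<\infty .
\end{equation}

\medskip
\emph{Step 5. We conclude.}

It is known that \eqref{Ebound} implies regularity \cite{CFZ,Wei}. Here is a short argument. By \eqref{ell},
\[
\|U\|_\infty\le C\|\nabla U\|_2^{1/2}\|\nabla^2U\|_2^{1/2}\le C(ED)^{1/4},
\]
so $U\in L^1(t_1,T;L^\infty)$. The maximum principle for
\[
\p_tv_\theta+b\cdot\nabla v_\theta-\Delta v_\theta+r^{-2}v_\theta=-Uv_\theta
\]
shows that $v_\theta$ is bounded on $\R^3\times[t_1,T)$. Next, the equation
\[
\p_t\omega_\theta+b\cdot\nabla\omega_\theta-\Delta\omega_\theta+r^{-2}\omega_\theta=U\omega_\theta+r^{-1}\p_3(v_\theta^2)
\]
and the inequality $|v_\theta|/r\le|\nabla v|$ give
\[
\frac d{dt}\|\omega_\theta\|_2^2\le2\|U\|_\infty\|\omega_\theta\|_2^2+\|v_\theta\|_\infty^2\|\nabla v\|_2^2 .
\]
Hence $\|\nabla b\|_2=\|\omega_\theta\|_2$ is bounded on $[t_1,T)$. It follows that $v\in L^\infty(t_1,T;L^6)$. By the Ladyzhenskaya-Prodi-Serrin criterion, $v$ is bounded and smooth up to time $T$.
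\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Take $\gamma=1/2$. Choose $S\ge S_*$ so large that $K\le\frac12\sqrt{\ln S}$ and that the hypothesis holds for $\tau\le e^{-S}$. For these $\tau$ we have $\ln S\le\ln\ln(1/\tau)$, so the shell contains the region \eqref{region}. Now apply Theorem \ref{thwin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $\gamma'\in(\gamma,1)$, and then $m>0$ with $\gamma'^2<1-m/2$. Put $S=|\ln\tau_0|$ and $K=\gamma'\sqrt{\ln S}$. If $S$ is large and $\tau_0^8\le\tau\le\tau_0$, then
\[
\gamma\sqrt{\ln|\ln\tau|}\le K,\qquad \delta(K,m)\ge S^{-1/2}\ge|\ln\tau|^{-1/2}.
\]
If there were no point as in the statement, \eqref{hyp} would hold in the region \eqref{region}. Theorem \ref{thwin}, with $\gamma'$ in place of $\gamma$, would then exclude blow up.
\end{proof}

We close with two examples which mark the limits of the method. Steps 1--3 use the linear equation \eqref{eqgam}, the condition $\operatorname{div}b=0$, and bounds for $\Gamma$ in $L^2$ and $L^\infty$. The next result shows that under these assumptions \eqref{small} can fail if $m>2$ or $\gamma>1$. The drifts below do not come from solutions of \eqref{nse}.

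\begin{proposition}\label{prex}
Let $q_*$ be one of the functions
\[
\text{\rm(a)}\quad q_*=\frac mr,\ \ m>2;\qquad\qquad \text{\rm(b)}\quad q_*=\gamma\sqrt{\frac{\ln s}\tau},\ \ \gamma>1 .
\]
There are $t_0<T$ and a smooth, axially symmetric, divergence free field $b=v_re_r+v_3e_3$ on $\R^3\times[t_0,T)$, bounded on compact time intervals, with $v_r\ge-q_*$ everywhere, for which the following holds. Equation \eqref{eqgam} has a solution $\Gamma\in L^\infty(t_0,T;L^2\cap L^\infty)$, with smooth and compactly supported data, such that
\[
\liminf_{t\to T}\Gamma\big|_{r=2\sqrt\tau,\ x_3=0}\ge\frac12 .
\]
\end{proposition}

\begin{proof}
Let $\ell=\tau$ in case (a) and $\ell=\sqrt\tau$ in case (b). Put $q=\chi(2r/\ell)q_*$, with $\chi$ as in Step 2. Then $rq$ is nondecreasing in $r$, and $q=q_*$ for $r\ge\ell$. Take a smooth bounded function $\zeta$ with $0\le\zeta'\le1$ and $\zeta(x_3)=x_3$ on $[-1,1]$. Define
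\[
v_r=-q\,\zeta'(x_3),\qquad v_3=r^{-1}\p_r(rq)\,\zeta(x_3).
\]
This field is divergence free. In the unit ball $v_r=-q$ and $x_3v_3\ge0$. So there $\cL|x|^2\ge-2-2rq_*$, which is bounded below by an integrable function of $t$.

We next construct a function $W=W(r,t)>0$ with three properties, for $t$ near $T$. First, $W\ge1$ for $r\le\ell$. Second, $W\to0$ along $r=2\sqrt\tau$ as $t\to T$. Third, in the set $\{r>\ell,\ |x_3|<1\}$, $\cL W$ is bounded below by an integrable function of $t$.

In case (a) let $k=(m-2)/2$ and $W=(\tau/r)^k$. Then $\cL W=kW(kr^{-2}-\tau^{-1})$ in that set. This is negative only if $r>\sqrt{k\tau}$. Hence $\cL W\ge-C_m\tau^{k/2-1}$.

In case (b) let $k=\gamma\sqrt{\ln s}-2$, $\xi=(2k-y)_+$ and
\[
W=\exp\Big(\frac{\xi^2-(2k-1)^2}4\Big).
\]
Where $\xi>0$ and $y>1$, the coefficient of $W_y=-\xi W/2$ in \eqref{LF} is at most $-\xi/2-1$. Also $W_{yy}\le(\frac12+\frac14\xi^2)W$, and $W_s\ge-2kk'W\ge-W/2$ for large $s$. Therefore
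\[
\tau\cL W\ge\Big(\frac\xi2-1\Big)W\ge-e\cdot e^{-(2k-1)^2/4}.
\]
The right side is integrable with respect to $ds=dt/\tau$, because $\gamma>1$. In both cases the first two properties are clear.

Thus $\cL(W+|x|^2)\ge-\kappa(t)$ in $\{W+|x|^2<1\}$, with $\kappa\ge0$ integrable. Choose $t_0$ so that $\int_{t_0}^T\kappa\,dt\le1/2$. Then
\[
\underline\Gamma=1-\int_{t_0}^t\kappa\,dt'-W-|x|^2
\]
satisfies $\cL\underline\Gamma\le0$ wherever it is positive. Let $\Gamma$ solve \eqref{eqgam} with smooth, nonnegative, axially symmetric data $\Gamma(t_0)\ge\underline\Gamma(t_0)$, compactly supported away from the axis. This solution exists, since $\Gamma/r^2$ obeys a parabolic equation in $\R^5$ whose coefficients are smooth and bounded on compact time intervals. The $L^2$ and $L^\infty$ norms of $\Gamma$ do not increase, and $\Gamma\ge0$. The comparison principle gives $\Gamma\ge\underline\Gamma$, which proves the claim.
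\end{proof}

Finally, $m/r\le(m/\delta_0)/\sqrt\tau$ for $r\ge\delta_0\sqrt\tau$. So case (a) also shows that, for the linear equation, the inner radius of the shell cannot be taken independent of $K$.

\end{document}
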